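\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}{Definition}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\ee}{\mathbb{E}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}

\title{Plank theorems for subspaces and optimal common complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the zone theorem of Jiang and Polyanskii and the complex plank theorem of Ball from hyperplanes to subspaces of any finite codimension, with no loss in the constants. Given closed subspaces $V_1,V_2,\ldots$ of codimension $k$, we look for a $k$-dimensional subspace all of whose unit vectors are at distance at least $\delta_j$ from $V_j$, for every $j$. In real Hilbert spaces such a subspace always exists if and only if $\sum\arcsin\delta_j\le\pi/2$, and in complex Hilbert spaces if and only if $\sum\delta_j^2\le1$. Neither condition depends on $k$. In complex Banach spaces the condition $\sum\delta_j<1/\sqrt{k}$ is sufficient, and it is optimal up to a factor $2/\sqrt{\pi}$. In real Banach spaces we determine the condition up to a logarithmic factor, which gives a nearly optimal quantitative form of a conjecture of Noethen.
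\end{abstract}

\maketitle

\section{Introduction}

Plank problems ask how far a point can be placed from each hyperplane of a given family. The subject started with Bang's solution to Tarski's problem on covering a convex body by slabs \cite{Ban51}, and it now connects discrete geometry with Banach space theory, harmonic analysis, and number theory \cite{Ver26}. A central example is the zone theorem, conjectured by Fejes T\'oth \cite{FT73} and proved by Jiang and Polyanskii \cite{JP17}.

\begin{theorem}[Zone theorem]\label{thm:zone}
Let $V_1,\ldots,V_n$ be hyperplanes through the origin of $\rr^N$ and $\alpha_1,\ldots,\alpha_n$ be positive numbers with sum at most $\pi/2$. Then, there exists a line through the origin whose angle with $V_j$ is at least $\alpha_j$ for all $j=1,\ldots,n$.
\end{theorem}

Ball proved the corresponding results in two other settings. Given closed hyperplanes $V_j$ through the origin, there is a unit vector at distance at least $\delta_j$ from each $V_j$ if the space is a complex Hilbert space and $\sum\delta_j^2\le1$ \cite{Bal01}, or if it is any Banach space and $\sum\delta_j<1$ \cite{Bal91}.

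A line that is not contained in a hyperplane is a complement of it. The results above therefore describe how good a common complement of several hyperplanes can be. In this paper, we study the same question for subspaces of higher codimension. We use the terminology of Noethen \cite{Noe19}. Sequences may be finite or infinite, and $\kk$ stands for $\rr$ or $\cc$.

\begin{definition}
Let $k$ be a positive integer, $V_1,V_2,\ldots$ be closed subspaces of codimension $k$ of a Banach space $X$, and $\delta=(\delta_1,\delta_2,\ldots)$ be a sequence in $(0,1]$. A $k$-dimensional subspace $C\subset X$ is a $\delta$-separating common complement of $V_1,V_2,\ldots$ if
\[
\dist(x,V_j)\ge\delta_j\|x\|\qquad\mbox{for all $x\in C$ and all $j$.}
\]
\end{definition}

Equivalently, $X=C\oplus V_j$ and the projection onto $C$ along $V_j$ has norm at most $1/\delta_j$, for every $j$. The existence of common complements has been studied in finite and in infinite dimensions \cite{Tod90,LT04}. The quantitative problem is to determine the sequences $\delta$ for which a $\delta$-separating common complement is guaranteed.

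Noethen was led to this problem by the filtrations in the multiplicative ergodic theorem \cite{Noe19}. He proved that in a real Hilbert space one can always take a sequence $\delta$ that decays subexponentially, and his proof gives $\delta_j=c_kj^{-5k}$. He conjectured that subexponential decay is possible in every real Banach space \cite[Conj.~3.4]{Noe19}. His complement is built one vector at a time, and the losses of the $k$ steps are multiplied. Even if we use the zone theorem at each step, this only gives a separation of the form $(c/n)^k$ for $n$ subspaces. A random choice of $C$ also gives bounds that deteriorate as $k$ grows. To our knowledge, the optimal condition on $\delta$ was not known for any $k\ge2$.

Our main theorem solves the problem in real Hilbert spaces. It shows that the codimension plays no role.

\begin{theorem}[Zone theorem for subspaces]\label{thm:real}
Let $k$ be a positive integer and $\delta$ be a sequence in $(0,1]$ such that
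\[
\sum_j\arcsin\delta_j\le\frac{\pi}{2}.
\]
Then, any closed subspaces $V_1,V_2,\ldots$ of codimension $k$ of a real Hilbert space have a $\delta$-separating common complement.
\end{theorem}

The case $k=1$ is Theorem \ref{thm:zone}. For equal angles, the theorem says that any $n$ subspaces of the same dimension in $\rr^N$ have a common complement at angle at least $\pi/(2n)$ from each of them. The complex plank theorem extends in the same way.

\begin{theorem}\label{thm:complex}
Let $k$ be a positive integer and $\delta$ be a sequence in $(0,1]$ such that $\sum_j\delta_j^2\le1$. Then, any closed subspaces $V_1,V_2,\ldots$ of codimension $k$ of a complex Hilbert space have a $\delta$-separating common complement.
\end{theorem}

For every $k$, the conditions on $\delta$ in Theorems \ref{thm:real} and \ref{thm:complex} are also necessary, as we show in Lemmas \ref{lem:real-optimal} and \ref{lem:complex-optimal}.

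In Banach spaces the codimension matters even for a single subspace. By the work of Kadec and Snobar \cite{KS71} and of Garling and Gordon \cite{GG71}, a closed subspace of codimension $k$ is the kernel of a projection of norm at most $\sqrt{k}+\varepsilon$ for any $\varepsilon>0$, and the order $\sqrt{k}$ cannot be improved. We show that many subspaces can be handled at once with the same dependence on $k$.

\begin{theorem}\label{thm:banach}
Let $k$ be a positive integer, $V_1,V_2,\ldots$ be closed subspaces of codimension $k$ of a Banach space $X$, and $\varepsilon_1,\varepsilon_2,\ldots$ be numbers in $(0,1]$. Assume that either
\begin{itemize}
\item[(a)] $X$ is complex and $\sum_j\varepsilon_j<1$, or
\item[(b)] $X$ is real and $\sum_j\varepsilon_j\log(6/\varepsilon_j)\le1/3$.
\end{itemize}
Then, there exists a $\delta$-separating common complement of $V_1,V_2,\ldots$ with $\delta_j=\varepsilon_j/\sqrt{k}$.
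\end{theorem}

In Theorem \ref{thm:banach-optimal} we show that, for every $k$, this conclusion requires $\sum\varepsilon_j\le2/\sqrt{\pi}$ in the complex case and $\sum\varepsilon_j\le\sqrt{\pi/2}$ in the real case. Part (a) is therefore optimal up to a factor smaller than $1.13$. In part (b) a logarithmic gap remains, which we have not been able to close.

Part (b) allows us to take
\[
\delta_j=\frac{c}{\sqrt{k}\,j\log^3(j+1)}
\]
for an absolute constant $c>0$, while no sequence of the form $c_k/j$ is admissible. In particular, Noethen's conjecture holds. He proved that if one common complement with subexponential decay exists, then such complements are prevalent, so his conjecture on prevalence in Banach spaces holds too. We point out that these two qualitative statements can also be obtained by inserting Ball's theorem \cite{Bal91} into Noethen's induction. That argument gives a decay faster than $j^{-k}$, and our contribution is the rate.

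Our proofs choose $C$ by maximizing a product of determinants. A determinant has low degree in each of its columns, so we can test the maximum by moving one vector of an orthonormal frame and keeping the others fixed. If the frame is chosen well, this controls the worst direction in $C$ and leaves us with a problem in one variable. For Hilbert spaces, we solve that problem with the polynomial method of Ortega-Moreno \cite{OM21,OM24}, Zhao \cite{Zha22}, and Glazyrin, Karasev, and Polyanskii \cite{GKP23,GKP24}, which builds on \cite{Bal01}.

We prove Theorem \ref{thm:real} in Section \ref{sec:real}, as a consequence of a stronger result on forbidden principal angles. Section \ref{sec:complex} contains the proof of Theorem \ref{thm:complex} and an application to singular values. We prove Theorem \ref{thm:banach} in Section \ref{sec:banach} and discuss its optimality in Section \ref{sec:optimal}. Open questions appear next to the results that suggest them.

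\section{Principal angles and proof of Theorem \ref{thm:real}}\label{sec:real}

We denote by $|\cdot|$ the norm of a Hilbert space, and inner products are linear in the first variable. Let $N\ge2k$, let $V\subset\kk^N$ have codimension $k$, and let $P$ be the orthogonal projection onto $V^\perp$, so that $\dist(x,V)=|Px|$. For a $k$-dimensional subspace $C$ with orthogonal projection $P_C$, consider the self-adjoint operator
\begin{align*}
G_V(C):C&\to C\\
x&\mapsto P_CPx.
\end{align*}
Its eigenvalues can be written as $\sin^2\theta_1,\ldots,\sin^2\theta_k$ with $0\le\theta_1\le\ldots\le\theta_k\le\pi/2$. The numbers $\theta_i$ are the \textit{principal angles} between $C$ and $V$. Since $\langle G_V(C)x,x\rangle=|Px|^2$, we have
\[
\min\{\dist(x,V):x\in C,\ |x|=1\}=\sin\theta_1.
\]

Our first lemma gives the plane in which we will move a vector of $C$.

\begin{lemma}\label{lem:plane}
Let $V$ and $C$ be as above and let $\theta$ be a principal angle between them. There exist a $(k-1)$-dimensional subspace $C_0\subset C$ and unit vectors $v\in V$ and $f\in V^\perp$, both orthogonal to $C_0$, such that
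\[
C=C_0\oplus\spn\{(\cos\theta)v+(\sin\theta)f\}.
\]
Moreover, for every $\varphi\in\rr$, if $C'=C_0\oplus\spn\{(\cos\varphi)v+(\sin\varphi)f\}$, then $\sin^2\varphi$ is an eigenvalue of $G_V(C')$.
\end{lemma}

\begin{proof}
Let $x$ be a unit eigenvector of $G_V(C)$ with eigenvalue $\sin^2\theta$, and let $C_0=C\cap x^\perp$. For $z\in C_0$ we have $\langle Px,z\rangle=\langle G_V(C)x,z\rangle=0$. Hence $Px$ and $x-Px$ are orthogonal to $C_0$. Their norms are $\sin\theta$ and $\cos\theta$, and we let $f$ and $v$ be their normalizations. If one of them is zero, we instead take any unit vector of $V^\perp\cap C_0^\perp$ or of $V\cap C_0^\perp$, respectively. This is possible since $V^\perp$ and $V$ both have dimension at least $k$.

The vector $y=(\cos\varphi)v+(\sin\varphi)f$ is a unit vector orthogonal to $C_0$. Its projection $Py=(\sin\varphi)f$ is orthogonal to $C_0$ and satisfies $\langle Py,y\rangle=\sin^2\varphi$. Therefore $G_V(C')y=(\sin^2\varphi)y$.
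\end{proof}

The second lemma reduces Theorems \ref{thm:real} and \ref{thm:complex} to finite families in finite dimensions.

\begin{lemma}\label{lem:limit}
Fix $\kk$, $k$, and a sequence $\delta$ in $(0,1]$. Assume that, for every initial segment $\delta_1,\ldots,\delta_n$, all numbers $0<\delta_j'<\delta_j$, and every $N\ge2k$, any $n$ subspaces of codimension $k$ of $\kk^N$ have a $(\delta'_1,\ldots,\delta'_n)$-separating common complement. Then, any closed subspaces $V_1,V_2,\ldots$ of codimension $k$ of a Hilbert space $H$ over $\kk$ have a $\delta$-separating common complement.
\end{lemma}

\begin{proof}
Let $P_j$ be the orthogonal projection onto $V_j^\perp$. For $m\ge2$, let $H_m$ be the sum of the spaces $V_j^\perp$ with $j\le m$. The orthogonal sum $H_m\oplus\kk^k$ has finite dimension at least $2k$. Its subspace $(V_j\cap H_m)\oplus\kk^k$ has codimension $k$ for $j\le m$, and the distance from a point $(x,y)$ to this subspace is $|P_jx|$.

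We apply the hypothesis to these subspaces with $\delta_j'=(1-1/m)\delta_j$. We take an isometry from $\kk^k$ onto the resulting complement and compose it with the projection onto $H_m$. This gives a linear map $U_m:\kk^k\to H$ of norm at most $1$ such that
\[
|P_jU_mz|\ge(1-1/m)\delta_j|z|\qquad\mbox{for all $z\in\kk^k$ and $j\le m$.}
\]
Along a subsequence, the $k$ columns of $U_m$ converge weakly to the columns of a map $U$ of norm at most $1$. Each $P_j$ has finite rank, so $P_jU_mz$ converges to $P_jUz$ in norm. We obtain $|P_jUz|\ge\delta_j|z|\ge\delta_j|Uz|$ for all $j$ and $z$. Thus $U$ is injective and its image is the complement we want.
\end{proof}

Our analytic tool is a classical fact about trigonometric polynomials. A short proof can be found in \cite[Lemma 2.1]{GKP23}, following Zhao \cite{Zha22}.

\begin{lemma}[M. Riesz 1914 \cite{Rie14}]\label{lem:riesz}
Let $p$ be a nonzero real trigonometric polynomial of degree at most $D$ such that $|p|$ attains its maximum at $0$. Then $p(t)\neq0$ whenever $|t|<\pi/(2D)$.
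\end{lemma}

We can now show that the principal angles can be kept out of arbitrary intervals of small total length. The idea of replacing a wide zone by many parallel hypersurfaces is due to Glazyrin, Karasev, and Polyanskii \cite{GKP23}, who used it on the sphere.

\begin{theorem}\label{thm:intervals}
Let $N\ge2k$ and $V_1,\ldots,V_n$ be subspaces of codimension $k$ of $\rr^N$. Let $I_1,\ldots,I_n\subset[0,\pi/2]$ be closed intervals whose lengths have sum less than $\pi/2$. Then, there exists a $k$-dimensional subspace $C$ such that, for every $j$, no principal angle between $C$ and $V_j$ lies in $I_j$.
\end{theorem}

\begin{proof}
We first describe the strategy. We construct a function on the Grassmannian that vanishes whenever a principal angle with some $V_j$ belongs to a fine grid in $I_j$, and we let $C$ maximize its absolute value. If an angle of $C$ were in $I_j$, a small rotation of one vector would take it to the grid. This would place a zero too close to the maximum.

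Choose $h>0$ such that $\sum_j|I_j|+2nh<\pi/2$, where $|I_j|$ is the length of $I_j$. Let $m_j=\lfloor|I_j|/(2h)\rfloor+1$ and $M=m_1+\ldots+m_n$. Then $2Mh<\pi/2$, so
\begin{equation}\label{eq:h}
h<\frac{\pi}{4M}.
\end{equation}
For each $j$, pick real numbers $c_{j,1},\ldots,c_{j,m_j}$ such that every point of $I_j$ is at distance at most $h$ from one of them. For a $k$-dimensional subspace $C\subset\rr^N$, define
\[
F(C)=\prod_{j=1}^n\prod_{l=1}^{m_j}\det\Big(G_{V_j}(C)-(\sin^2c_{j,l})\operatorname{Id}_C\Big).
\]

Each factor is a real analytic function on the Grassmannian, which is connected. No factor is identically zero, since $G_{V_j}(C)$ is the identity for $C=V_j^\perp$ and is zero for $C\subset V_j$. Therefore $F$ is not identically zero. From now on, let $C$ be a subspace where $|F|$ attains its maximum.

Suppose that a principal angle $\theta$ between $C$ and $V_j$ lies in $I_j$, and take $l$ such that $|c_{j,l}-\theta|\le h$. Let $C_0$, $v$, $f$ be given by Lemma \ref{lem:plane} for $V_j$ and $\theta$. We define
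\begin{align*}
x(t)&=\cos(\theta+t)v+\sin(\theta+t)f,\\
C(t)&=C_0\oplus\spn\{x(t)\},\\
p(t)&=F(C(t)).
\end{align*}

Let us bound the degree of $p$. Fix an orthonormal basis of $C_0$ and complete it with $x(t)$ to an orthonormal basis of $C(t)$. For any index $i$ and any constant $s$, consider the matrix of $G_{V_i}(C(t))-s\operatorname{Id}$ in this basis. The entries outside the last row and column are constant. The last diagonal entry is a trigonometric polynomial of degree at most two, and the other entries of the last row and column have degree at most one. Each term of the determinant uses either the last diagonal entry, or one other entry of the last row and one of the last column. Hence the determinant has degree at most two, and $p$ has degree at most $2M$.

Since $C(0)=C$, the function $|p|$ attains its maximum at $0$, and this maximum is positive. By Lemma \ref{lem:riesz}, $p(t)\neq0$ for $|t|<\pi/(4M)$. However, Lemma \ref{lem:plane} shows that $\sin^2c_{j,l}$ is an eigenvalue of $G_{V_j}(C(c_{j,l}-\theta))$, so $p(c_{j,l}-\theta)=0$. This contradicts \eqref{eq:h}.
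\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real}]
We check the hypothesis of Lemma \ref{lem:limit}. If $0<\delta'_j<\delta_j$ for $j=1,\ldots,n$, then the intervals $I_j=[0,\arcsin\delta_j']$ have total length less than $\pi/2$. Theorem \ref{thm:intervals} gives a subspace whose smallest principal angle with $V_j$ is greater than $\arcsin\delta_j'$ for each $j$. This subspace is $(\delta'_1,\ldots,\delta'_n)$-separating.
\end{proof}

The planar example for the zone theorem shows that our condition cannot be relaxed in any codimension.

\begin{lemma}\label{lem:real-optimal}
Let $k$ be a positive integer and $\delta$ be a sequence in $(0,1]$ such that $\sum_j\arcsin\delta_j>\pi/2$. There exist subspaces of codimension $k$ of $\rr^{k+1}$ with no $\delta$-separating common complement.
\end{lemma}

\begin{proof}
For some $n$ we can find numbers $0<\beta_j<\arcsin\delta_j$ with $\beta_1+\ldots+\beta_n=\pi/2$. The lines through the origin of $\rr^2$ form a circle of length $\pi$. Split it into arcs of lengths $2\beta_1,\ldots,2\beta_n$, and let $V_j$ be the midpoint of the $j$-th arc. We regard $V_j$ as a line in $\rr^2\oplus\rr^{k-1}$, and we choose $V_j$ arbitrarily for $j>n$. Every $k$-dimensional subspace contains a unit vector $x\in\rr^2$. For some $j\le n$, this vector satisfies $\dist(x,V_j)\le\sin\beta_j<\delta_j$.
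\end{proof}

Our argument treats one codimension at a time. Given $n$ complete flags in $\rr^N$, it provides a good common complement in each dimension, but these complements need not be nested.

\begin{problem}
Determine the largest $\alpha=\alpha(n,N)$ such that, for any $n$ complete flags of linear subspaces of $\rr^N$, there is a complete flag each of whose members is at angle at least $\alpha$ from the $n$ given subspaces of complementary dimension.
\end{problem}

\section{Complex Hilbert spaces}\label{sec:complex}

Over the complex numbers we move one vector in the complex plane given by Lemma \ref{lem:plane}. The role of Lemma \ref{lem:riesz} is taken by the maximum principle, as in the proofs of Ball's theorem in \cite{OM24,GKP23,GKP24}.

\begin{proof}[Proof of Theorem \ref{thm:complex}]
By Lemma \ref{lem:limit}, we may assume that we have finitely many subspaces $V_1,\ldots,V_n$ of $\cc^N$ and that $N\ge2k$. Choose weights $w_j\ge\delta_j^2$ with $w_1+\ldots+w_n=1$. For each $j$, let $A_j:\cc^N\to\cc^k$ be a linear map such that $A_j^*A_j$ is the orthogonal projection onto $V_j^\perp$. For a subspace $C$ with orthonormal basis $z_1,\ldots,z_k$, define
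\[
\Phi(C)=\sum_{i=1}^nw_i\log|\det(A_iz_1,\ldots,A_iz_k)|.
\]
This does not depend on the basis, and it is a continuous function from the Grassmannian to $[-\infty,\infty)$. It is finite for a generic subspace. Let $C$ be a subspace where $\Phi$ attains its maximum.

Fix $j$, and let $\theta$ be the smallest principal angle between $C$ and $V_j$. Since $\Phi(C)$ is finite, we have $\theta>0$. It suffices to prove that $\sin^2\theta\ge w_j$. Suppose that $\sin^2\theta<w_j$, which implies $\theta<\pi/2$.

Let $C_0$, $v$, $f$ be given by Lemma \ref{lem:plane} for $V_j$ and $\theta$, and let $z_1,\ldots,z_{k-1}$ be an orthonormal basis of $C_0$. For $\zeta\in\cc$ we define
\begin{align*}
C(\zeta)&=C_0\oplus\spn\{v+\zeta f\},\\
\ell_i(\zeta)&=\det\big(A_iz_1,\ldots,A_iz_{k-1},A_i(v+\zeta f)\big).
\end{align*}
We have $C=C(r_0)$ for $r_0=\tan\theta$. Each $\ell_i$ is a polynomial of degree at most one that does not vanish at $r_0$. Since $A_jv=0$, we have $\ell_j(\zeta)=b\zeta$ for some $b\neq0$. The vector $v+\zeta f$ is orthogonal to $C_0$ and has norm $(1+|\zeta|^2)^{1/2}$. Therefore $\Phi(C(\zeta))=s(\zeta)+\rho(|\zeta|)$, where
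\[
s(\zeta)=w_j\log|b|+\sum_{i\neq j}w_i\log|\ell_i(\zeta)|,\qquad\rho(r)=w_j\log r-\frac12\log(1+r^2).
\]

We have $r_0\rho'(r_0)=w_j-\sin^2\theta>0$, so there is $r>r_0$ with $\rho(r)>\rho(r_0)$. The function $s$ is subharmonic. By the maximum principle, there is a point $\zeta$ with $|\zeta|=r$ and $s(\zeta)\ge s(r_0)$. Then $\Phi(C(\zeta))>\Phi(C)$, which contradicts the choice of $C$.
\end{proof}

\begin{lemma}\label{lem:complex-optimal}
Let $k$ be a positive integer and $\delta$ be a sequence in $(0,1]$ such that $\sum_j\delta_j^2>1$. There exist subspaces of codimension $k$ of some $\cc^N$ with no $\delta$-separating common complement.
\end{lemma}

\begin{proof}
Take $n$ such that $\delta_1^2+\ldots+\delta_n^2>1$. For $j\le n$, let $V_j=\{x\in\cc^n:x_j=0\}$, regarded as a subspace of $\cc^n\oplus\cc^{k-1}$. The other subspaces are arbitrary. Every $k$-dimensional subspace contains a unit vector $x\in\cc^n$, and $\sum_{j\le n}\dist(x,V_j)^2=1$.
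\end{proof}

We can restate our results for Hilbert spaces as a simultaneous min-max principle. Let $s_k(T)$ be the $k$-th largest singular value of a matrix $T$. By the Courant--Fischer theorem, it is the largest number $s$ such that $|Tx|\ge s|x|$ on some $k$-dimensional subspace. One subspace can serve several matrices, at a cost that depends only on their number.

\begin{corollary}
Let $k\le N$ be positive integers and $T_1,\ldots,T_n$ be $N\times N$ matrices over $\kk$. There exists a $k$-dimensional subspace $C\subset\kk^N$ such that
\[
|T_jx|\ge c_n\,s_k(T_j)\,|x|\qquad\mbox{for all $x\in C$ and $j=1,\ldots,n$,}
\]
where $c_n=\sin(\pi/(2n))$ if $\kk=\rr$ and $c_n=1/\sqrt{n}$ if $\kk=\cc$.
\end{corollary}

\begin{proof}
Let $V_j$ be the orthogonal complement of the first $k$ right singular vectors of $T_j$. Then $|T_jx|\ge s_k(T_j)\dist(x,V_j)$, and we apply Theorem \ref{thm:real} or Theorem \ref{thm:complex}.
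\end{proof}

\section{Common complements in Banach spaces}\label{sec:banach}

In a Banach space we have no orthonormal frames. We maximize instead over all linear maps $U:\kk^k\to X$, with a penalty for the size of $U$. The penalty has to be chosen so that changing one column has a cost independent of $k$. We use a norm that is dual in form to the $2$-summing norm behind the theorems of Kadec--Snobar and Garling--Gordon. Maximizing a single determinant under a norm of this kind is a method of Lewis \cite{Lew79}. We prove everything we need about this norm.

Throughout this section, $\pi_j:X\to X/V_j$ is the quotient map, so $\|\pi_jx\|=\dist(x,V_j)$. The space $\kk^k$ has its Euclidean norm.

\begin{lemma}\label{lem:variation}
Let $V_1,\ldots,V_n$ be closed subspaces of codimension $k$ of a Banach space $X$, and let $w_1,\ldots,w_n$ be positive numbers with sum $1$. Let $K$ be the absolutely convex hull of a finite subset of $X$, and assume that $\pi_j(K)$ spans $X/V_j$ for each $j$. There exists a linear map $U:\kk^k\to X$ with the following properties.
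\begin{itemize}
\item The map $U$ sends the unit ball into $\sqrt{k}\,K$, and each $\pi_jU$ is invertible.
\item For every $u\in K$ and every unit vector $x\in\kk^k$, the numbers $a_j=\langle(\pi_jU)^{-1}\pi_ju,x\rangle$ satisfy
\begin{equation}\label{eq:variation}
\sum_{j=1}^nw_j\log|1+ta_j|\le\frac12\log(1+\eta)+\frac{t^2}{2\eta}\qquad\mbox{for all $t\in\rr$ and $\eta>0$.}
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Let $Y$ be the span of $K$, with the norm $\|\cdot\|_K$ whose unit ball is $K$. For a linear map $U:\kk^k\to Y$, consider all finite families of vectors $u_i\in Y$ and $c_i\in\kk^k$ such that
\begin{equation}\label{eq:representation}
Uz=\sum_i\langle z,c_i\rangle u_i\qquad\mbox{and}\qquad\sum_i|\langle z,c_i\rangle|^2\le|z|^2\qquad\mbox{for all }z\in\kk^k.
\end{equation}
Such families exist, since we can take the $c_i$ to be an orthonormal basis. We call $(\sum_i\|u_i\|_K^2)^{1/2}$ the cost of the family, and we let $\nu(U)$ be the infimum of the costs.

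The Cauchy--Schwarz inequality gives $\|Uz\|_K\le\nu(U)|z|$, and $\nu$ is clearly homogeneous. Suppose that two maps have representations with positive costs $p$ and $q$. Multiply the vectors $c_i$ of the first by $\sqrt{p/(p+q)}$ and those of the second by $\sqrt{q/(p+q)}$, and divide the vectors $u_i$ by the same numbers. The union of the two families represents the sum of the maps and has cost $p+q$. Hence $\nu$ is a norm on a finite-dimensional space, and in particular it is continuous.

Fix a basis of each $X/V_j$, and define
\[
\Psi(U)=\sum_{j=1}^nw_j\log|\det(\pi_jU)|-\frac12\nu(U)^2.
\]
Each $\det(\pi_jU)$ is a nonzero polynomial in $U$, so $\Psi$ is finite somewhere. It is continuous with values in $[-\infty,\infty)$, and it tends to $-\infty$ as $\nu(U)\to\infty$. Let $U$ be a map where $\Psi$ attains its maximum. Every $\pi_jU$ is invertible. The function $\lambda\mapsto k\log\lambda-\lambda^2\nu(U)^2/2$ has its maximum at $\lambda=1$, so $\nu(U)=\sqrt{k}$. This proves the first property.

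Now fix $u$, $x$, $t$, and $\eta$. Let $D$ be the self-adjoint map of $\kk^k$ that multiplies $x$ by $(1+\eta)^{-1/2}$ and is the identity on $x^\perp$. We compare $U$ with the map
\[
U'z=UDz+t\langle Dz,x\rangle u.
\]
Given a representation \eqref{eq:representation} of $U$, replace each $c_i$ by $Dc_i$ and add the pair
\[
c_0=\sqrt{\frac{\eta}{1+\eta}}\,x,\qquad u_0=\frac{t}{\sqrt{\eta}}\,u.
\]
The new family represents $U'$. It satisfies the inequality in \eqref{eq:representation} because $|Dz|^2+|\langle z,c_0\rangle|^2=|z|^2$. Therefore $\nu(U')^2\le\nu(U)^2+t^2/\eta$. The formula for the determinant of a rank one perturbation gives
\[
\det(\pi_jU')=(1+\eta)^{-1/2}(1+ta_j)\det(\pi_jU).
\]
With these two facts, the inequality $\Psi(U')\le\Psi(U)$ implies \eqref{eq:variation}.
\end{proof}

To choose the set $K$ we use the following observation. If $0<\gamma<\gamma'$, there is a finite set $B\subset X$ of vectors of norm less than $\gamma'$ such that the convex hull of $\pi_j(B)$ contains the closed ball of radius $\gamma$ of $X/V_j$. Indeed, $X/V_j$ has finite dimension, so there is a polytope that contains this ball and lies in the open ball of radius $\gamma'$. We lift its vertices to $X$. We call $B$ a \textit{$(\gamma,\gamma')$-lifting set} for $V_j$.

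For complex spaces we apply Lemma \ref{lem:variation} to one subspace at a time, and then we transfer the problem to a Hilbert space.

\begin{proof}[Proof of Theorem \ref{thm:banach}(a)]
Let $\gamma=\sum_j\varepsilon_j<1$. For each $j$, we apply Lemma \ref{lem:variation} to the single subspace $V_j$, where $K$ is the absolutely convex hull of a $(\gamma,1)$-lifting set. We obtain a map $R_j:\cc^k\to X$ of norm at most $\sqrt{k}$. Taking $\eta=t>0$ in \eqref{eq:variation} gives $\log|1+ta_j|\le t$. Letting $t\to0$ we get $\operatorname{Re}a_j\le1$. This holds for every unit vector $x$, so $|(\pi_jR_j)^{-1}\pi_ju|\le1$ for all $u\in K$. Hence the map $S_j=(\pi_jR_j)^{-1}\pi_j:X\to\cc^k$ satisfies
\[
S_jR_j=\operatorname{Id}\qquad\mbox{and}\qquad\gamma|S_jy|\le\dist(y,V_j)\quad\mbox{for all }y\in X.
\]

Let $w_j=\varepsilon_j/\gamma$, so that $\sum_jw_j=1$. Let $H$ be the Hilbert space of square-summable sequences $\lambda=(\lambda_1,\lambda_2,\ldots)$ of vectors of $\cc^k$, with one entry for each subspace. We define
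\begin{align*}
J:H&\to X\\
\lambda&\mapsto\sum_j\sqrt{w_j}\,R_j\lambda_j.
\end{align*}
By the Cauchy--Schwarz inequality, the series converges absolutely and $\|J\lambda\|\le\sqrt{k}\,|\lambda|$.

The map $S_jJ:H\to\cc^k$ acts on the $j$-th summand of $H$ as multiplication by $\sqrt{w_j}$. Its kernel $W_j$ is therefore a closed subspace of codimension $k$. If we subtract $S_jJ\lambda/\sqrt{w_j}$ from the $j$-th entry of $\lambda$, we get a point of $W_j$. This shows that $|S_jJ\lambda|\ge\sqrt{w_j}\dist(\lambda,W_j)$.

By Theorem \ref{thm:complex}, there is a $k$-dimensional subspace $E\subset H$ such that $\dist(\lambda,W_j)\ge\sqrt{w_j}\,|\lambda|$ for all $\lambda\in E$ and all $j$. For $\lambda\in E$ we obtain
\[
\dist(J\lambda,V_j)\ge\gamma|S_jJ\lambda|\ge\gamma w_j|\lambda|=\varepsilon_j|\lambda|\ge\frac{\varepsilon_j}{\sqrt{k}}\|J\lambda\|.
\]
Thus $J$ is injective on $E$, and $C=J(E)$ has the required property.
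\end{proof}

For real spaces, the same transfer would lose a power of $\varepsilon_j$, since the condition in Theorem \ref{thm:real} is more restrictive than the one in Theorem \ref{thm:complex}. We apply Lemma \ref{lem:variation} to all the subspaces together, and we use the next lemma to bound each number $a_j$.

\begin{lemma}\label{lem:poisson}
Let $w_1,\ldots,w_n$ be positive numbers and $a_1,\ldots,a_n$ be real numbers that satisfy \eqref{eq:variation}. If $\varepsilon\in(0,1]$ and $w_j\ge\frac73\,\varepsilon\log(6/\varepsilon)$, then $|a_j|\le1/\varepsilon$.
\end{lemma}

\begin{proof}
For $t\neq0$, take $\eta=2|t|+t^2$ in \eqref{eq:variation}. Since $\log(1+s)\ge2s/(2+s)$ for $s\ge0$, we get
\begin{equation}\label{eq:log}
\sum_{i=1}^nw_i\log|1+ta_i|\le\log(1+|t|)+\frac{|t|}{2(2+|t|)}\le\frac54\log(1+|t|).
\end{equation}

Suppose that $|a_j|>1/\varepsilon$, and let $y=1/|a_j|<\varepsilon$. We integrate \eqref{eq:log} against the Poisson kernel of the upper half-plane at the point $\sqrt{-1}\,y$. For every real number $a$ we have the classical formula
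\[
\frac1\pi\int_{-\infty}^\infty\log|1+ta|\,\frac{y\,dt}{t^2+y^2}=\frac12\log(1+a^2y^2).
\]
Hence every term on the left side of \eqref{eq:log} has a non-negative integral, and the $j$-th term has integral $(w_j/2)\log2$. For the right side, we use $y\le1$ to estimate
\begin{align*}
\int_0^\infty\frac{\log(1+t)}{t^2+y^2}\,dt&\le\int_0^1\frac{t\,dt}{t^2+y^2}+\int_1^\infty\frac{\log(1+t)}{t^2}\,dt\\
&=\frac12\log\Big(1+\frac1{y^2}\Big)+2\log2\le\log\frac{4\sqrt2}{y}\le\log\frac6y.
\end{align*}
Combining both sides gives $(w_j/2)\log2\le\frac54\cdot\frac{2y}{\pi}\log(6/y)$. The function $y\log(6/y)$ is increasing on $(0,1]$, and $5/(\pi\log2)<7/3$. Therefore
\[
w_j\le\frac{5}{\pi\log2}\,y\log\frac6y<\frac73\,\varepsilon\log\frac6\varepsilon,
\]
which contradicts the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:banach}(b)]
We solve the problem for the first $n$ subspaces with maps whose columns stay in a fixed compact set, and then we take a limit.

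Since $1/3<3/7$, we can choose numbers $\gamma_j\in(0,1)$, tending to zero if the sequence is infinite, such that
\[
\sum_j\frac{\varepsilon_j}{\gamma_j}\log\frac{6}{\varepsilon_j}\le\frac37.
\]
Let $\varepsilon_j'=\varepsilon_j/\gamma_j$. As $\log(6/\varepsilon_j)>1$, we have $\varepsilon_j<\varepsilon_j'<1$, and so $\sum_j\frac73\,\varepsilon_j'\log(6/\varepsilon_j')\le1$.

Let $B_j$ be a $(\gamma_j,\sqrt{\gamma_j})$-lifting set for $V_j$. The union of the sets $B_j$ is either finite or a sequence that converges to zero. Its closed absolutely convex hull $K_\infty$ is therefore compact, and it lies in the unit ball of $X$.

For each index $n$, let $K_n$ be the absolutely convex hull of $B_1\cup\ldots\cup B_n$. Choose weights $w_j\ge\frac73\,\varepsilon_j'\log(6/\varepsilon_j')$ for $j\le n$, with sum $1$. Let $U_n$ be the map given by Lemma \ref{lem:variation} for $K_n$ and these weights. By Lemma \ref{lem:poisson}, we have
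\[
|(\pi_jU_n)^{-1}\pi_ju|\le\frac{1}{\varepsilon_j'}=\frac{\gamma_j}{\varepsilon_j}\qquad\mbox{for all $u\in K_n$ and $j\le n$.}
\]
The set $\pi_j(K_n)$ contains the ball of radius $\gamma_j$ of $X/V_j$, so $(\pi_jU_n)^{-1}$ has norm at most $1/\varepsilon_j$. In other words,
\[
\dist(U_nz,V_j)\ge\varepsilon_j|z|\qquad\mbox{for all $z\in\rr^k$ and $j\le n$.}
\]

Every $U_n$ sends the unit ball into the compact set $\sqrt{k}\,K_\infty$. If the sequence of subspaces is finite, let $U$ be the last map $U_n$. Otherwise, let $U$ be the limit of a subsequence that converges in norm. In both cases $\|Uz\|\le\sqrt{k}\,|z|$ and $\dist(Uz,V_j)\ge\varepsilon_j|z|$ for all $j$ and $z$. The image of $U$ is the complement we want.
\end{proof}

\section{Optimality in Banach spaces}\label{sec:optimal}

Theorem \ref{thm:banach} has two losses with respect to Theorem \ref{thm:complex}: the factor $\sqrt{k}$, and a condition on the sum of the separations instead of the sum of their squares. We show that both occur at the same time in $\ell_1$.

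\begin{theorem}\label{thm:banach-optimal}
Let $k$ be a positive integer. There exists a sequence $V_1,V_2,\ldots$, of any prescribed finite or infinite length, of closed subspaces of codimension $k$ of $\ell_1$ with the following property. If they have a $\delta$-separating common complement, then
\[
\sqrt{k}\sum_j\delta_j\le\begin{cases}\sqrt{\pi/2}&\mbox{if }\kk=\rr,\\ 2/\sqrt{\pi}&\mbox{if }\kk=\cc.\end{cases}
\]
\end{theorem}

\begin{proof}
We index the coordinates of $\ell_1$ by pairs $(j,i)$, where $j$ runs over the indices of the sequence and $i$ over the positive integers. Let $e_1,e_2,\ldots$ be a dense sequence in the unit sphere of $\kk^k$. We define
\begin{align*}
T_j:\ell_1&\to\kk^k\\
\xi&\mapsto\sum_i\xi_{j,i}\,e_i,
\end{align*}
and we let $V_j$ be the kernel of $T_j$. This is the standard presentation of Euclidean space as a quotient of $\ell_1$, so $\dist(\xi,V_j)=|T_j\xi|$.

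Let $C$ be a $\delta$-separating common complement. Let $g$ be a standard Gaussian vector in $\kk^k$, normalized so that $\ee|g|^2=k$. For every $c\in\kk^k$ we have $\ee|\langle g,c\rangle|=\mu|c|$, where $\mu=\sqrt{2/\pi}$ in the real case and $\mu=\sqrt{\pi}/2$ in the complex case.

The linear maps $\Gamma:\kk^k\to C$ with $\ee\|\Gamma g\|\le\sqrt{k}$ form a compact set. Among them, choose $\Gamma$ so that $|\det\Gamma|$ is maximal, with respect to a fixed basis of $C$. The map $\Gamma_j=\delta_j(T_j|_C)^{-1}$ has norm at most $1$, so it belongs to this set. Hence
\[
|\det(T_j\Gamma)|\ge|\det(T_j\Gamma_j)|=\delta_j^k.
\]
By the inequality of arithmetic and geometric means, the sum of the singular values of $T_j\Gamma$ is at least $k\delta_j$.

Write the coordinates of $\Gamma z$ as $(\Gamma z)_{j,i}=\langle z,c_{j,i}\rangle$ with $c_{j,i}\in\kk^k$. Then $T_j\Gamma z=\sum_i\langle z,c_{j,i}\rangle e_i$. By the triangle inequality for the trace norm, the sum of the singular values of $T_j\Gamma$ is at most $\sum_i|c_{j,i}|$. Adding over $j$, we obtain
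\[
k\sum_j\delta_j\le\sum_{j,i}|c_{j,i}|=\frac{1}{\mu}\,\ee\|\Gamma g\|\le\frac{\sqrt{k}}{\mu}.\qedhere
\]
\end{proof}

For $k=1$, Ball's theorem \cite{Bal91} shows that the logarithm in Theorem \ref{thm:banach}(b) is unnecessary. We expect the same in every codimension.

\begin{conjecture}
Theorem \ref{thm:banach}(a) also holds for real Banach spaces.
\end{conjecture}

\end{document}
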